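# The exact error of the eikonal equation on random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading error of the eikonal equation on a random geometric graph with $n$ vertices, bandwidth $\varepsilon$ and sampling density $\rho$ on a $d$-manifold. The graph behaves like the continuum with the potential $P$ replaced by $P(1+\kappa(n\varepsilon^d\rho)^{-\alpha})$, where $\kappa>0$ and $\alpha$ is explicit. This gives the exact consistency threshold and matching upper and lower convergence rates for the stationary and time-dependent equations. For planar sup-norm graphs we also find the limit law of the error: it is Tracy–Widom.

## 1. Introduction

### 1.1 Setting

Let $M$ be a smooth compact connected submanifold of Euclidean space, without boundary, of dimension $d\ge2$ and with geodesic distance $d_M$. Let $\rho$ and $P$ be positive Lipschitz functions on $M$, and let $V_n$ consist of $n$ independent points with density $\rho$. The edge weights are $J(x,y)=\varepsilon^{-1}g(|x-y|/\varepsilon)$, where $g\ge0$ is nonincreasing and vanishes on $(1,\infty)$. The graph eikonal equation is
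$$\max_{y\neq x} J(x,y)\,(u_n(x)-u_n(y))_+=P(x)\ \text{ off }\Gamma_n,\qquad u_n=0\ \text{ on }\Gamma_n .$$
By Bellman's principle its solution is $u_n=D_n(\cdot,\Gamma_n)$, where
$$D_n(x,y)=\min_{x=x_0,\dots,x_k=y}\ \sum_{i<k}\frac{P(x_i)}{J(x_i,x_{i+1})}.$$

Let $\Gamma\subsetneq M$ be closed and nonempty. The solution of $|\nabla u|=P$, $u|_\Gamma=0$, is $u=D_P(\cdot,\Gamma)$, where $D_P(x,y)$ is the minimum of $\int_\gamma P$ over curves from $x$ to $y$. A Euclidean domain with a Dirichlet boundary is obtained by placing it in a flat part of $M$ and including its complement in $\Gamma$.

Put $\ell=1/g$. We assume one of the following conditions. Each includes the usual normalization $\sup_r rg(r)=1$.

* **Order $q\in[1,\infty)$.** For some $r_0\in(0,1]$ and $c>0$, we have $\ell(r)-r\ge c|r-r_0|^q$ for all $r>0$, and $(\ell(r)-r)/|r-r_0|^q\to a_\pm$ as $r\to r_0^\pm$. The limits are finite, except that $a_+=\infty$ is allowed if $q=1$.
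* **Order $q=\infty$.** We have $\ell(r)=r$ on $(0,1]$. In this case we set $r_0=1/2$.

The indicator kernel (hop count) has $q=1$. A smooth kernel for which $rg(r)$ has a unique nondegenerate maximum has $q=2$. Euclidean edge lengths, as in Isomap, give $q=\infty$. Define
$$\lambda=n\varepsilon^d,\qquad \frac1\alpha=\frac{d-1}2+\frac1q,\qquad \eta=\lambda^{-\alpha}.$$
The mean degree is of order $\lambda$.

Call an edge *strong* if $\ell(|x-y|/\varepsilon)\le2$. Let $V_n^*$ be the component of largest $d_M$-diameter in the graph of strong edges. If $\lambda/\log n\to\infty$, then $V_n^*=V_n$ with probability tending to one (whp).

### 1.2 Previous results

Fadili, Forcadel, Nguyen and Zantout [1] proved the upper bound $(\log n/n)^{1/(3d)}$ for the time-dependent equation. Their argument needs polynomially growing degree. See [2] for manifolds.

For $P=1$, Bungert, Calder and Roith [3] bound the error of graph distances by $O(\varepsilon+(\log n/\lambda)^{1/d})$, which is at best $(\log n/n)^{1/(2d)}$. For Euclidean edge lengths the second term improves to $(\log n/\lambda)^{2/d}$; see [5] and its references.

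For planar hop counts, Díaz, Mitsche, Perarnau and Pérez-Giménez [6] bound the relative error over macroscopic distances above by $O(\varepsilon+\lambda^{-2/3})$, but below only by $c\,\varepsilon^{2/3}\lambda^{-2/3}$. See [7] for upper bounds in higher dimensions. At fixed supercritical degree, hop counts have a time constant $\mu(\lambda)$ [8]. Dubin, Gorski and Michelen [9] prove a qualitative metric limit on manifolds and show that $\mu(\lambda)\downarrow1$.

For fluctuations, diffusive upper bounds are proved in [4], and polynomial improvements for rotationally invariant continuum models in [10, 11]. The behaviour of the mean and variance of the graph distance is posed as an open problem in [6].

### 1.3 New results

**Theorem 1 (exact bias).** *There is $\kappa=\kappa(d,g)\in(0,\infty)$ with the following property. Put*
$$P_n=P\,\big(1+\kappa(\lambda\rho)^{-\alpha}\big).$$
*For all $\delta,A>0$ there are $\lambda_0,C$ such that, if $\lambda\ge\lambda_0$, then with probability at least $1-C\varepsilon^A$,*
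$$|D_n(x,y)-D_{P_n}(x,y)|\le \delta\eta\,d_M(x,y)+C\varepsilon+\eta^2\qquad\text{for all }x,y\in V_n^*.$$
*The lower bound on $D_n$ holds for all $x,y\in V_n$.*

There is no logarithmic loss, and the graph need not be connected. For hop counts, Propositions 8 and 9 below give $\mu(\lambda)=1+(\kappa+o(1))\lambda^{-2/(d+1)}$.

In the next two theorems $\varepsilon=\varepsilon_n\to0$, and $d_H$ denotes Hausdorff distance.

**Theorem 2 (stationary equation).**

*(a) Suppose $\lambda$ is bounded and $d_H(\Gamma_n,\Gamma)\to0$. For each $r>0$ there is $c>0$ such that whp $u_n\ge u+c$ at every vertex where $u\ge r$.*

*(b) Suppose $\lambda\to\infty$, $\Gamma_n\subset V_n^*$ and $d_H(\Gamma_n,\Gamma)\le C(\varepsilon+\eta^2)$. (Such sets exist whp.) Then whp*
$$\max_{V_n^*}|u_n-u|\le C(\varepsilon+\eta).$$
*If $q<\infty$, this maximum is also at least $c(\varepsilon+\eta)$.*

*(c) Suppose in addition to (b) that $\varepsilon=o(\eta)$. If $x_n\in V_n^*$ is nearest to $x\in M$, then in probability*
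$$\lambda^{\alpha}\big(u_n(x_n)-u(x)\big)\longrightarrow\kappa\min_\gamma\int_\gamma P\rho^{-\alpha},$$
*where $\gamma$ ranges over the curves from $x$ to $\Gamma$ that minimize $\int_\gamma P$.*

Thus the scheme is consistent exactly when the degree diverges, however slowly.

For the time-dependent equation we allow $P\ge0$. Let $\psi$ be Lipschitz and satisfy the compatibility condition
$$\psi(x)\le\psi(y)+D_P(x,y)\qquad(x\in\Gamma,\ y\in M).\tag{1}$$
The scheme of [1] sets $f_n=\psi$ on $\Gamma_n$ and at $t=0$, and elsewhere
$$f_n(x,t+\Delta t)=f_n(x,t)+\Delta t\Big[P(x)-\max_{y\ne x}J(x,y)\big(f_n(x,t)-f_n(y,t)\big)_+\Big].$$
The solution of $\partial_tf+|\nabla f|=P$ with data $\psi$ is
$$f(x,t)=\min\Big\{\int_0^\tau P(\gamma(s))\,ds+\psi(\gamma(\tau))\Big\}.\tag{2}$$
The minimum is over 1-Lipschitz curves from $x$ and times $\tau\le t$ such that $\tau=t$ or $\gamma(\tau)\in\Gamma$.

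**Theorem 3 (time-dependent equation).** *Suppose $q<\infty$, $\lambda/\log n\to\infty$, $\Delta t\sup g\le\varepsilon$, and $\Gamma_n$ is as in Theorem 2(b). Let $\mathcal E$ be the maximum of $|f_n-f|$ over vertices and grid times in $[0,T]$. Then whp*
$$\mathcal E\le C(\sqrt\varepsilon+\eta).$$
*If $P=1$, $\psi=0$, $T\ge\operatorname{diam}M+2$ and $\Delta t\sup g\le\varepsilon/2$, then also $\mathcal E\ge c(\sqrt\varepsilon+\eta)$ whp.*

Optimizing over $\varepsilon$ gives the exact best rates of these schemes.

| Kernel | Stationary | Time-dependent |
|---|---|---|
| $q=1$ | $n^{-2/(3d+1)}$ | $n^{-2/(5d+1)}$ |
| $q=2$ | $n^{-2/(3d)}$ | $n^{-2/(5d)}$ |

The last theorem identifies the random part of the error. Take a Poisson process of intensity $n$ in $\mathbb R^2$, add the origin, and join points with $\|x-y\|_\infty\le\varepsilon$. Let $H$ be the graph distance from the origin to the vertices in $\Gamma$. Then $\varepsilon H$ is the graph eikonal solution at the origin for $P=1$ and edge weights $1/\varepsilon$. Let $\chi_1$ and $\chi_2$ have the GOE and GUE Tracy–Widom laws. We consider two cases:

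* **(i)** $\Gamma=\{(1,1)\}$, added as a vertex. Put $b=2\sqrt\lambda$ and $\chi=\chi_2$.
* **(ii)** $\Gamma=\{\theta z_1+(1-\theta)z_2\ge1\}$ for a fixed $\theta\in(0,1)$. Put $b=\sqrt{\lambda/(\theta(1-\theta))}$ and $\chi=2^{-2/3}\chi_1$.

Up to reflections, (ii) covers every half-plane direction except the coordinate axes.

**Theorem 4 (Tracy–Widom law).** *If $(\log n)^5\le\lambda=o(n^{1/4})$, then*
$$b\,(2\varepsilon)^{1/3}\Big(\frac1{\varepsilon(1-1/b)}-H\Big)\ \Longrightarrow\ \chi .$$

To my knowledge, this is the first Tracy–Widom limit theorem for distances in a random geometric graph. Its proof uses the sup norm, and we do not obtain a fluctuation law for the Euclidean norm.

**Method.** A step whose cost exceeds its progress by at most $\eta$ must land in a box of size $\eta^{1/q}\times(\eta^{1/2})^{d-1}$, in units of $\varepsilon$. This box holds about one sample when $\eta=\lambda^{-\alpha}$. Blowing it up gives a directed first-passage model whose time constant determines $\kappa$. We transfer this constant to the graph by block arguments in the style of Grimmett–Kesten [13] and Durrett [15]. Theorem 4 comes from translating successive Hammersley lines, an idea used by Basdevant and Gerin [12] for increasing paths with gaps.

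Constants $C,c$ may depend on $\delta$. The constant in $O(\delta)$ does not.

## 2. The directed limit model

In Sections 2 and 3, $\Pi$ is a Poisson process of intensity $\lambda$ in $\mathbb R^d$, and the bandwidth is 1. The *excess* of a step $z=(z_1,z')$ is
$$E(z)=\ell(|z|)-z_1\ge0.$$
The excess of a path is the sum over its steps. A step of finite excess has $|z|\le1$. Writing $E=(\ell(|z|)-|z|)+(|z|-z_1)$ gives
$$|z'|^2\le2\ell(|z|)E(z),\qquad\text{and for }q<\infty:\quad |z_1-r_0|\le CE(z)^{1/q},\quad \ell(|z|)\ge c.\tag{3}$$

We now define a space of points $(t,\xi)$, a Poisson process $\Xi$ on it, an additive map $\Phi$ to $\mathbb R^d$, and a step cost $\varphi$. We call $t$ time.

**If $q<\infty$,** let $t\in\mathbb Z$ and $\xi=(s,y)\in\mathbb R\times\mathbb R^{d-1}$, and let $\Xi$ have unit intensity on each layer. With $a(s)=a_\pm|s|^q$ for $\pm s>0$ and $a(0)=0$, put
$$\Phi(t,s,y)=(r_0t+\eta^{1/q}s,\ \sqrt\eta\,y),\qquad \varphi(1,s,y)=a\Big(s+\mathbf 1_{q=1}\frac{|y|^2}{2r_0}\Big)+\frac{|y|^2}{2r_0}.$$
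Put $\varphi=\infty$ for $t\ne1$.

**If $q=\infty$,** let $t\in\mathbb R$ and $\xi=y\in\mathbb R^{d-1}$, and let $\Xi$ have intensity $1/2$. Put $\Phi(t,y)=(t/2,\sqrt\eta\,y)$. Put $\varphi(t,y)=|y|^2/t$ for $0<t<2$, and $\varphi=\infty$ otherwise.

In both cases, Taylor expansion of $|z|$ shows that $E\circ\Phi/\eta\to\varphi$ almost everywhere as $\eta\to0$. Fix a bounded set $B$. For small $\eta$, the map $\Phi$ is injective on $B$ and sends $\Xi\cap B$ to a copy of $\Pi\cap\Phi(B)$. Since $\Xi\cap B$ is finite, we obtain the following.

> **(Local convergence.)** Almost surely, for each of the finitely many self-avoiding paths in $\Xi\cap B$, the excess of its image divided by $\eta$ converges to its $\varphi$-cost.

Steps of finite cost increase time and satisfy
$$|\xi|\le C\big(t+\varphi(t,\xi)\big).\tag{4}$$

For an integer $L\geq 1$, an *$L$-crossing* is a path from the origin whose other vertices lie in $\Xi$, the first at a time at most 1 and the last at a time in $(L-1,L]$. Let $\mathcal T_L$ be the least cost of an $L$-crossing. By (4), only finitely many crossings have cost below a given level.

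A path ending at $(t,\xi)$ with $t\in(L-1,L]$ can be *glued* to a crossing started from $(L,\xi)$. When $q=\infty$ we delete the artificial vertex $(L,\xi)$. The resulting step has duration less than 2 and no greater cost. Hence $\mathcal T_{L+L'}$ is at most $\mathcal T_L$ plus an independent copy of $\mathcal T_{L'}$. Define
$$\kappa_0=\inf_L\frac{\mathbb E\mathcal T_L}{L},\qquad \kappa=\frac{\kappa_0}{r_0}.$$

**Lemma 5.** *We have $0<\kappa_0<\infty$, and $\mathcal T_L/L\to\kappa_0$ in probability.*

*Proof.* The dilation $(s,y)\mapsto(r^{1/q}s,r^{1/2}y)$ multiplies $\varphi$ by $r$ and volume by $r^{1/\alpha}$. Considering a single step gives $\mathbb P(\mathcal T_1>r)\le e^{-cr^{1/\alpha}}$, so $\kappa_0<\infty$.

Gluing and the law of large numbers give $\mathbb E(\mathcal T_L/L-\kappa_0)_+\to0$. Since $\mathbb E\mathcal T_L\ge\kappa_0L$, convergence in $L^1$ follows.

By the same dilation, $\int e^{-\beta\varphi}=C\beta^{-1/\alpha}$, where the integral is against the intensity of $\Xi$. Choose $\beta$ so that this equals $e^{-1}$. A crossing has at least $(L-1)/2$ steps, so the Mecke formula gives
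$$\mathbb P(\mathcal T_L\le rL)\le e^{\beta rL}\sum_{k\ge(L-1)/2}e^{-k}.$$
This tends to zero if $r<1/(2\beta)$, so $\kappa_0>0$. ∎

**Lemma 6 (connectors).** *There are a constant $C_0$ and a vector $v_0$ with zero $y$-component such that the following holds. Suppose $t\in(-1,0]$, $t'\in(m,m+1]$ and $|\xi'-\xi-mv_0|\le m$. With probability tending to one as $m\to\infty$, uniformly in the endpoints, there is a path*
$$(t,\xi),Z_1,\dots,Z_m,(t',\xi')$$
*of cost at most $C_0m$, where $Z_k\in\Xi$ has time in $(k-1,k]$.*

*Proof.* We may take $\xi=0$.

If $q>1$, put $v_0=0$. Choose $Z_k$ with spatial coordinate nearest to $k\xi'/(m+1)$ among the points at time $k$. If $q=\infty$, use instead the points at times in $(k-\frac23,k-\frac13)$. The distances to these targets are i.i.d. with all moments finite. The cost of each step is bounded by a fixed polynomial in two of them, so the law of large numbers applies.

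If $q=1$, write $\xi'=(s',y')$ and $s_0=0$. Successively choose $Z_k=(k,s_k,y_k)$ with $s_k$ maximal subject to
$$|y_k-ky'/(m+1)|\le1,\qquad s_k\le s_{k-1}-5/r_0 .$$
The decrements $s_{k-1}-s_k$ are i.i.d. with a finite mean $\bar s$. Put $v_0=(-\bar s-2,0)$. With probability tending to one, $s'-s_m\in[-4m,-m/2]$. Every step then has $|\Delta y|\le3$ and $\Delta s+|\Delta y|^2/(2r_0)<0$, so it costs at most $C|\Delta s|$. Summing proves the claim. ∎

Let $Q$ be the set of points with $0<t\le1$ and all coordinates of $\xi$ in $(0,\sigma L]$.

**Lemma 7.** *For each $\delta>0$ there is $\sigma\in(0,1)$ such that the following event has probability tending to zero as $L\to\infty$: some path in $\Xi$ starts in $Q$, ends after time $L$, and costs at most $(\kappa_0-\delta)L$.*

*Proof.* Choose $\sigma$ with $C_0\sqrt d\,\sigma<\delta/2$, and put $m=\lceil\sqrt d\,\sigma L\rceil$. The event depends only on points at positive times. Condition on those points, and use Lemma 6 to join $(-m,-mv_0)$ to the start of such a path.

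The combined path has a vertex at a time in $(L-2,L]$. Hence a fixed translate of $\mathcal T_{L+m-1}$ or of $\mathcal T_{L+m}$ is at most $(\kappa_0-\delta/2)L$. By Lemma 5 this has probability tending to zero. ∎

## 3. Sharp estimates in flat space

Local convergence controls only a bounded number of steps. The next two propositions hold for arbitrarily long paths, uniformly in $\lambda$.

**Proposition 8.** *For each $\delta>0$ there are $\lambda_0,C,c$ such that the following holds for $\lambda\ge\lambda_0$, with probability at least $1-Ce^{-cN}$. Every path from $0$ to $\{z_1\ge N\}$ with interior vertices in $\Pi$ has excess at least $(\kappa-\delta)\eta N$.*

*Proof.* It suffices to prove this with $O(\delta)$ in place of $\delta$, and for large $N$. Take $\sigma$ from Lemma 7 and a large $L$, to be fixed below.

*Fast cells.* Tile $\mathbb R^d$ by translates of the box $\Phi(Q)$, called cells. Their transverse sides are $\sigma L\sqrt\eta$. Their first side is $\sigma L\eta^{1/q}$ if $q<\infty$, and $1/2$ if $q=\infty$.

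Call a cell *fast* if some path in $\Pi$ starts in it, increases its first coordinate by at least $r_0L$, and has excess at most $(\kappa_0-\delta)\eta L$. We may erase loops and stop this path when it first achieves the increase.

Translate the cell to $\Phi(Q)$. By (3), for small $\eta$ the path is the image under $\Phi$ of a path from $Q$ that ends after time $L$ and stays in a bounded set independent of $\eta$. Indeed, if $q<\infty$, each step equals $\Phi(1,\xi)$ with $\xi$ bounded, and there are $L$ or $L+1$ steps. If $q=\infty$, the transverse displacement is $O(L\sqrt\eta)$ by Cauchy–Schwarz.

Local convergence and Lemma 7 now give the following. For any $p>0$, if $L$ is large and then $\lambda_0$ is large, each cell is fast with probability at most $p$.

*Skeletons.* Put $L'=r_0L+4$ and $I=\lfloor(N-3)/L'\rfloor$. Consider a path as in the statement with excess at most $\kappa\eta N$. Put $X_{-1}=0$. For $0\le j\le I$, let $X_j$ be its first vertex with first coordinate at least $jL'+1$. Let $Q_j$ be the cell containing $X_j$, and call $(Q_j)$ the skeleton of the path.

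Let $m_j$ be the least positive integer such that the excess between $X_{j-1}$ and $X_j$ is at most $m_j\eta L$. In the following count, constants do not depend on $L$ or $\eta$. We have $\sum_jm_j\le CI$.

The first coordinate of $Z=X_j-X_{j-1}$ lies in a fixed interval of length 2. The sum of $\ell$ over the steps between these two vertices is at most $Cm_jL$. By (3) and Cauchy–Schwarz,
$$|Z'|\le Cm_jL\sqrt\eta .$$
If $q<\infty$, there are $k\le Cm_jL$ such steps, and (3) and Hölder's inequality give
$$|Z_1-kr_0|\le Ck^{1-1/q}(m_j\eta L)^{1/q}\le Cm_jL\eta^{1/q}.$$
So in this case $Z_1$ lies in a bounded number of intervals of length $Cm_jL\eta^{1/q}$.

Given $Q_{j-1}$ and $m_j$, there are therefore at most $(Cm_j/\sigma)^d$ choices of $Q_j$, whether or not $q$ is finite. There are at most $2^{CI}$ sequences $(m_j)$, and $\prod_j m_j\le e^{CI}$. Hence there are at most $K^I$ skeletons, where $K$ depends on $\sigma$ but not on $L$.

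*Independence.* For small $\eta$, a path witnessing that a cell is fast moves backwards by less than $1/2$, since backward motion is bounded by excess. The event that $Q_j$ is fast therefore depends only on $\Pi\cap\{jL'<z_1<(j+1)L'\}$. For a fixed skeleton these events are independent.

The probability that some skeleton has at least $\delta I$ fast cells among $Q_0,\dots,Q_{I-1}$ is at most $(2Kp^\delta)^I$. Choose $p$ so that this is at most $e^{-I}$, and then choose $L\ge1/\delta$ and $\lambda_0$. Outside this event, our path has excess at least
$$(1-\delta)I(\kappa_0-\delta)\eta L\ge(\kappa-O(\delta))\eta N.\qquad∎$$

**Proposition 9.** *For each $\delta>0$ there are $\lambda_0,C,c$ such that the following holds for $\lambda\ge\lambda_0$ and $N,W\ge C$, with probability at least $1-Ne^{-cW}$. The tube $[0,N]\times\{|z'|\le W\sqrt\eta\}$ contains a path in $\Pi$ from $\{z_1\le C\}$ to $\{z_1\ge N-C\}$ with excess at most $(\kappa+\delta)\eta N$. Each of its steps has $z_1>0$ and $\ell(|z|)\le2$.*

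*Proof.* Choose $L_0$ with $\mathbb E\mathcal T_{L_0}\le(\kappa_0+\delta)L_0$. Let $L_0v$ be the mean spatial displacement of a uniformly chosen optimal $L_0$-crossing. It is finite by (4), and its $y$-component is zero by symmetry.

Let $L$ be a large multiple of $L_0$. By gluing and the law of large numbers, with probability tending to one there is an $L$-crossing of cost at most $(\kappa_0+2\delta)L$ and displacement $Lv+o(L)$.

Put $m=\lfloor\delta L/C_0\rfloor$, and let $e$ be a unit vector in a $y$-direction. For $j+k$ even, define the site
$$p_{j,k}=\Big(j(L+m+1),\ \ j(Lv+mv_0)+\tfrac{km}2e\Big).$$
Its *anchor* is the point of $\Xi$ in $p_{j,k}+\{-1<t\le0,\ |\xi|\le\sqrt L\}$ that is spatially nearest to the site, if there is one. For small $\eta$, the same rule transported by $\Phi$ defines an anchor in $\Pi$.

Starting from the anchor of $p_{j,k}$, glue on the crossing just described. Then use Lemma 6 to reach the anchor of $p_{j+1,k\pm1}$. The anchors, the crossing and the connector use disjoint time intervals. So, with probability tending to one as $L\to\infty$, both anchors exist and are joined at cost at most $(\kappa_0+3\delta)L$. By (4), the joining path lies in $p_{j,k}+B$, where
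$$B=\{-1<t\le L+m+1,\ |\xi|\le C_1L\}$$
and $C_1$ is independent of $L$.

Declare the bond $(j,k)\to(j+1,k\pm1)$ *open* if the two anchors in $\Pi$ exist and are joined in $\Pi\cap\Phi(p_{j,k}+B)$ by a path with increasing first coordinate and excess at most $(\kappa_0+4\delta)\eta L$.

For small $\eta$, these events have a finite range of dependence, at most $C(1+L/m)$. This is bounded independently of $L$. By local convergence, their probability is as close to 1 as we wish if $L$ and then $\lambda_0$ are large. By [14], the open bonds dominate independent oriented percolation with parameter as close to 1 as we wish.

The contour argument for oriented percolation [15] now gives an open left-to-right crossing of $[1,I]\times[-K,K]$, except with probability $CIe^{-cK}$. Indeed, if there is none, a dual path of length at least $K$ runs from bottom to top, and at least half of its edges cross closed bonds.

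Take $I$ and $K\ge cW$ maximal such that all the regions involved fit in the tube. Consecutive columns of sites are at least $r_0L$ apart in the first coordinate, so $I\le N/(r_0L)$. Concatenating the paths of the open bonds gives excess at most $(\kappa+O(\delta))\eta N$. Each step has $\ell\le1+(\kappa_0+4\delta)\eta L\le2$. ∎

## 4. Proof of Theorem 1

We may assume that $\varepsilon$ is small. Put $\Lambda=\log(1/\varepsilon)$. In this section, random assertions hold with probability $1-O(\varepsilon^A)$ for every $A$.

If $\eta\ge\varepsilon$, then $n\le\varepsilon^{-C}$. In that case we may replace $V_n$ by a Poisson process of intensity $n\rho$, since conditioning on its size being $n$ costs only a factor $O(\sqrt n)$.

### 4.1 Short connections

All edges shorter than $r_0\varepsilon$ are strong. If $\lambda/\Lambda\to\infty$, a union bound over a net shows that
$$V_n\text{ is }o(\varepsilon)\text{-dense},\qquad V_n^*=V_n,\qquad D_n(x,y)\le C(d_M(x,y)+\varepsilon).\tag{5}$$
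Put $r_*=\varepsilon$ if $\eta\le\Lambda^{-4}$, and $r_*=\varepsilon\Lambda^3$ otherwise. In both cases $r_*\le\varepsilon+o(\eta^2)$ as $\varepsilon\to0$.

**Lemma 10.** *If $\lambda\ge\lambda_0$, then $V_n^*$ is $r_*$-dense and contains every strong path of diameter at least $r_*$. Any two of its vertices at distance $O(r_*)$ satisfy $D_n(x,y)\le C\varepsilon+o(\eta^2)$.*

*Proof.* If $\eta\le\Lambda^{-4}$, then $\lambda\ge\Lambda^2$ because $\alpha\le2$, and (5) applies.

Otherwise, consider the balls of radius $\varepsilon\Lambda^5$ centred on an $\varepsilon$-net. In normal coordinates, tile each by cubes of side $c\varepsilon$, small enough that vertices in touching cubes are strongly joined. Group the cubes into blocks of side between $3\varepsilon$ and $4\varepsilon$. Call a block in the ball *bad* if one of its cubes is empty.

Blocks are independently bad with probability at most $Ce^{-c\lambda}$. Counting lattice animals shows that every cluster of touching bad blocks has at most $\Lambda^2$ members. The outer boundary of such a cluster is connected [16, Lemma 2.1] and consists of good blocks.

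Work in the inner half of a ball. By following these boundaries, any two good blocks not enclosed by bad clusters can be joined through good blocks within $C\varepsilon\Lambda^2$ of the segment between them. Such blocks are $C\varepsilon\Lambda^2$-dense, and every path of diameter at least $r_*$ visits one. Their vertices lie in a single strong component, which is the same for neighbouring balls. All other components have diameter less than $r_*$, so this component is $V_n^*$.

Two of its vertices at distance $O(r_*)$ are therefore strongly connected inside one ball. A connecting path with the fewest edges visits each cube at most twice. Its cost is at most $C\varepsilon\Lambda^{5d}=o(\eta^2)$. ∎

Since $1/J(x,y)\ge|x-y|$ and $P$ is Lipschitz, every path from $x$ to $y$ satisfies
$$D_P(x,y)\le(1+C\varepsilon)\cdot\text{(cost of the path)}.\tag{6}$$

If $\eta<\varepsilon$, the lower bound in Theorem 1 follows from (6). The upper bound follows from (5) and from the theorem for the first $n'$ samples, where $\varepsilon\le(n'\varepsilon^d)^{-\alpha}\le2\varepsilon$. From now on we therefore assume $\eta\ge\varepsilon$ and use the Poisson model. It suffices to prove both bounds with $O(\delta)$ in place of $\delta$.

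### 4.2 Lower bound

Put $h=\sqrt\varepsilon$, and consider vertices $x,y$ with $h\le|x-y|\le h+\varepsilon$. Let $\pi$ be the orthogonal projection onto the tangent plane at $x$, with coordinates in which $\pi x=0$ and $\pi y=re_1$. Then $r=(1+o(1))h$. The projection of the other vertices in $B(x,2h)$ is dominated by a Poisson process of intensity $n\rho(x)(1+Ch)$.

For a self-avoiding path $x=x_0,\dots,x_k=y$ in this ball, put $l_i=1/J(x_i,x_{i+1})$ and $t_i=(\pi x_i)_1$. Define
$$X=\sum_i l_i-r=\sum_i(l_i-\Delta t_i).$$
Every term of the last sum is nonnegative. Projection shortens edges and $\ell$ is nondecreasing. Proposition 8 with $N=r/\varepsilon$ therefore gives
$$X\ge\big(\kappa\rho(x)^{-\alpha}-O(\delta)\big)\eta r.\tag{7}$$
By the Mecke formula, this holds for all such pairs and paths except with probability $Cn^2e^{-c/\sqrt\varepsilon}$.

Let $\gamma(t)\in M$ be the point near $x$ that projects to $te_1$. Its speed is at most $1+Ch^2$. The projected path has length at most $r+X$ and stays in a ball of radius $2h$, so
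$$|x_i-\gamma(t_i)|\le C\min(h,\sqrt{hX}).$$
Also $|\Delta t_i|\le\varepsilon$ and $\sum_i|\Delta t_i|\le r+X$. Hence
$$\begin{aligned}
\sum_iP(x_i)l_i&\ge\sum_iP(x_i)\Delta t_i+(P(x)-Ch)X\\
&\ge\int_0^rP(\gamma(t))\,dt+(P(x)-Ch)X-C\varepsilon h-Ch\sqrt{hX}\\
&\ge\int_0^rP(\gamma(t))\,dt+(P(x)-\delta)X-C\varepsilon h.
\end{aligned}$$
The last line uses Young's inequality and $h^3=\varepsilon h$.

Insert (7), and use $\gamma$ as a competitor for $D_{P_n}(x,y)$. Since the path costs at least $r\min P$, we obtain
$$D_{P_n}(x,y)\le\big(1+O(\delta)\eta+C\varepsilon\big)\sum_iP(x_i)l_i.\tag{8}$$

Now take an optimal path between any two vertices $x,y$. Cut it each time it reaches distance at least $h$ from the previous cut. Apply (8) to the complete pieces. On the last piece, use (6) and $D_{P_n}\le D_P+C\eta h$, noting that $C\eta h\le\eta^2+C'\varepsilon$. Summing gives
$$D_{P_n}(x,y)\le\big(1+O(\delta)\eta+C\varepsilon\big)D_n(x,y)+C\varepsilon+\eta^2 .$$
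This proves the lower bound, because we may assume $D_n\le D_{P_n}\le d_M\max P_n$.

### 4.3 Upper bound

Choose a smooth $\tilde P$ with $|\tilde P-P_n|\le\delta\eta$ and uniformly bounded gradient. By Lemma 10, it suffices to connect vertices near each pair of points of an $\varepsilon$-net whose distance exceeds a large multiple of $r_*$.

For such a pair, take a curve minimizing $\int\tilde P$, parametrized by arc length. Its geodesic curvature is at most $|\nabla\tilde P|/\tilde P\le C$. By minimality, each subarc has length at most a constant times its chord. Divide the curve into the fewest equal arcs of length at most $\delta$. Let $\gamma:[0,S]\to M$ be one of them.

Let $\nu_1,\dots,\nu_{d-1}$ be a parallel orthonormal frame of the normal bundle of $\gamma$ in $M$, so that $|\dot\nu_i|\le C$. Put $w=\varepsilon\sqrt\eta\,\Lambda^2$. Then $w\le r_*$, and $w=o(\eta)$ because $\eta\ge\varepsilon$. With $\pi_M$ the nearest-point projection onto $M$, define
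$$\Psi(t,y)=\pi_M\Big(\gamma(t)+\sum_iy_i\nu_i(t)\Big),\qquad 0\le t\le S,\quad |y|\le w .$$

The differential of $\Psi$ is within $O(w)$ of the isometry $(\dot\gamma,\nu_1,\dots,\nu_{d-1})$. So $\Psi$ is $(1+C_2w)$-Lipschitz and has Jacobian $1+O(w)$. It is also injective. Indeed, equal images force $|t-t'|\le Cw$ by the chord bound, and on that range the differential varies by only $O(w)$.

Put $\varepsilon'=\varepsilon/(1+C_2w)$ and pull the vertices back by $z\mapsto\Psi(\varepsilon'z)$. The resulting process dominates a homogeneous Poisson process of intensity $(1-O(\delta))\lambda\rho(\gamma(0))$. Apply Proposition 9 with $N=S/\varepsilon'$ and $W=c\Lambda^2$. Its failure probability allows a union bound over all the arcs.

Let $(z^i)$ be the resulting path and $x_i=\Psi(\varepsilon'z^i)$. Since $|x_{i+1}-x_i|\le\varepsilon|\Delta z^i|$, the path $(x_i)$ is strong, and it lies in $V_n^*$ by Lemma 10. Its cost is at most
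$$\varepsilon\sum_iP(x_i)\big(\Delta z^i_1+E(\Delta z^i)\big)\le\int_\gamma P+C(\varepsilon+w)S+(\kappa+O(\delta))\,\eta\int_\gamma P\rho^{-\alpha}.$$
Here the terms with $\Delta z^i_1$ form a Riemann sum. In the terms with $E$, we used that $P$ and $\rho$ vary by $O(\delta)$ on the arc. The right side is at most $\int_\gamma P_n+(O(\delta)\eta+C\varepsilon)S$.

The ends of this path are within $O(r_*)$ of the ends of $\gamma$. There are boundedly many arcs, so Lemma 10 joins their paths to each other and to the prescribed vertices at total cost $C\varepsilon+o(\eta^2)$. This proves Theorem 1. ∎

## 5. Sharp convergence rates

### Proof of Theorem 2

(a) Adding samples decreases $D_n$. Add samples until $\lambda$ is close to a large constant $\lambda_1$, and put $\eta_1=\lambda_1^{-\alpha}$. Theorem 1 with small $\delta$ gives
$$u_n\ge(1+c\eta_1)u-\eta_1^2-o(1),$$
with $c$ independent of $\lambda_1$. Choose $\lambda_1$ so that $\eta_1<cr/2$.

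(b) Suitable sets $\Gamma_n$ exist by Lemma 10. Since $\delta$ is arbitrary, Theorem 1 gives, whp and uniformly on $V_n^*$,
$$u_n=D_{P_n}(\cdot,\Gamma)+O(\varepsilon)+o(\eta).\tag{9}$$
Moreover, $(1+c\eta)u\le D_{P_n}(\cdot,\Gamma)\le(1+C\eta)u$. This gives the upper bound. It also gives $u_n-u\ge c\eta-C\varepsilon$ at vertices a fixed distance from $\Gamma$.

It remains to prove the lower bound $c\varepsilon$ when $q<\infty$ and $\eta\le C\varepsilon$. In this case (5) holds. Every edge costs at least $c_1\varepsilon$ for some $c_1>0$, so $u_n$ takes no value in $(0,c_1\varepsilon)$. By (5), some vertex has $u\in[c_1\varepsilon/3,2c_1\varepsilon/3]$. The error there is at least $c_1\varepsilon/3$.

(c) By (9) and Lemma 10, it suffices to find the limit of $(D_{P_n}(x,\Gamma)-u(x))/\eta$. Testing with $P$-minimizing curves gives the upper bound.

Conversely, let $\gamma_n$ minimize $\int P_n$. The quotient is at least $\kappa\int_{\gamma_n}P\rho^{-\alpha}$, and $\int_{\gamma_n}P\le u(x)+C\eta$. By Arzelà–Ascoli and lower semicontinuity of weighted length, every subsequence has a further subsequence converging to a $P$-minimizer. Lower semicontinuity of $\int P\rho^{-\alpha}$ gives the lower bound. ∎

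### Proof of Theorem 3

Consider a controlled walk $X$ on $V_n$. At each time step it either rests, or chooses a neighbour $y$ of its position $x$ and jumps there with probability $\Delta t\,J(x,y)\le1$. The scheme is the dynamic programming equation for
$$f_n(x,t)=\min\mathbb E\Big[\int_0^{\tau'}P(X_s)\,ds+\psi(X_{\tau'})\Big].$$
The minimum is over adapted strategies, and $\tau'$ is the smaller of $t$ and the hitting time of $\Gamma_n$. Expectations in this proof refer to the walk, with the graph fixed.

Put $h=\sqrt\varepsilon+\eta$. Then $\Delta t$ and $d_H(\Gamma_n,\Gamma)$ are $O(h^2)$, and (5) holds.

*The bound $f\le f_n+Ch$.* Under any strategy, the compensator of $X$ has speed at most 1, since $J(x,y)|x-y|\le1$. The martingale part has variance at most $\varepsilon T$. By Doob's inequality, $X$ stays within a random distance $Z$ of a 1-Lipschitz curve from $x$ in the ambient space, where $\mathbb EZ\le C\sqrt\varepsilon$.

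Suppose $Z$ is below a small constant. Project this curve onto $M$ and slow it by a factor $1+CZ$. This gives a 1-Lipschitz curve in $M$ within $CZ$ of $X$. If $\tau'<t$, continue it from time $\tau'$ towards $\Gamma$, until it arrives or time $t$ is reached. Formula (2) gives
$$f(x,t)\le\int_0^{\tau'}P(X_s)\,ds+\psi(X_{\tau'})+C(Z+h^2).$$
For larger $Z$ this inequality is trivial. Take expectations.

*The bound $f_n\le f+Ch$.* Let $(\gamma,\tau)$ be optimal in (2). For $0\le j\le\lfloor\tau/h\rfloor+1$, choose a vertex $v_j$ within $Ch^2$ of $\gamma(jh\wedge\tau)$. Take $v_0=x$, and take the last vertex in $\Gamma_n$ if $\tau<t$.

By Theorem 1 with potential 1, a shortest path from $v_j$ to $v_{j+1}$ has $\sum1/J\le h+Ch^2$. By (5), each of its edges has $1/J\le C\varepsilon$. Let the walk follow these paths. The traversal times of the edges are independent, with mean $1/J$ and variance $(1-\Delta tJ)/J^2$. Add rests so that each leg has mean duration in $[h,h+Ch^2]$.

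Let $\tau_j$ be the time at which the first $j$ legs are completed, and put $Z=h+\max_j|\tau_j-jh|$. The total variance is $O(\varepsilon)$, so $\mathbb EZ\le Ch$. Moreover, $X_s$ is within $CZ$ of $\gamma(s\wedge\tau)$, and $\tau'\le\tau+CZ$.

If $\tau'\ge\tau$, the cost is thus at most $f(x,t)+CZ$. If $\tau'<\tau$, then $\gamma(\tau')$ is within $CZ$ of $\Gamma$, and (1) gives
$$\psi(\gamma(\tau'))\le\int_{\tau'}^\tau P(\gamma(s))\,ds+\psi(\gamma(\tau))+CZ .$$
The same bound on the cost follows. Take expectations.

*Sharpness.* Now $f=\min(t,u)$. Fix a vertex $x$ with $u(x)\ge c$, and grid times $t_1,t_2$ with $\operatorname{diam}M\le t_1$ and $t_1+1\le t_2\le T$. Use the optimal strategy for $(x,t_2)$, and let $\tau$ be the hitting time of $\Gamma_n$. Then
$$\mathbb P(\tau>t_2)\le\mathbb E(\tau\wedge t_2)-\mathbb E(\tau\wedge t_1)\le f_n(x,t_2)-f_n(x,t_1)\le2\mathcal E .$$
The process $u_n(X_s)+s$ is a submartingale. Stopping it at $\tau\wedge t_2$ gives
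$$u_n(x)\le u(x)+C\mathcal E.\tag{10}$$
By (9), it follows that $\mathcal E\ge c\eta-C\varepsilon$.

Next, let $S$ be the time needed to traverse a shortest path from $x$ to $\Gamma_n$. Its edges satisfy $c\varepsilon\le1/J\le C\varepsilon$ and $\Delta tJ\le1/2$. Therefore
$$\mathbb ES=u_n(x),\qquad \operatorname{Var}S\ge c\varepsilon,\qquad \mathbb E|S-\mathbb ES|^4\le C\varepsilon^2 .$$
Hölder's inequality gives $\mathbb E|S-\mathbb ES|\ge c\sqrt\varepsilon$. At the first grid time $t\ge u_n(x)$, we obtain
$$f_n(x,t)\le\mathbb E(S\wedge t)\le t-c\sqrt\varepsilon .$$
By (10), $f(x,t)\ge t-C\mathcal E-C\varepsilon$. Hence $\mathcal E\ge c\sqrt\varepsilon$. Together with the previous bound, this proves the theorem. ∎

## 6. Proof of Theorem 4

### 6.1 Facts about increasing chains

Order $\mathbb R^2$ coordinatewise. Let $\mathcal L(R)$ be the largest size of a chain in $R$ for a Poisson process of unit intensity. We use three published results.

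* If $R$ is an axis-parallel rectangle of area $t^2$, then $(\mathcal L(R)-2t)/t^{1/3}\Rightarrow\chi_2$ as $t\to\infty$ [17].
* If $R=\{z\ge0:z_1+z_2\le2t\}$, then $(\mathcal L(R)-2t)/t^{1/3}\Rightarrow2^{-2/3}\chi_1$ [18].
* For a fixed number of uniform points in a rectangle, the longest chain differs from its median $m$ by at least $r$ with probability at most $4e^{-r^2/(4(m+r))}$ [19].

For $k$ uniform points the median is $2\sqrt k+O(k^{1/6})$ by [17]. Combine this with the third result and Poisson tail bounds, and take a union bound over rectangles on a grid of mesh $1/N$. It follows that, whp as $N\to\infty$, every axis-parallel rectangle $R\subset[0,CN]^2$ satisfies
$$|\mathcal L(R)-2t|\le C(\sqrt t+\log N)\log N,\qquad t=\sqrt{|R|}.\tag{11}$$

### 6.2 Coupling the fronts with Hammersley lines

Rescale by $N=1/\varepsilon$. The vertices now form a process $\Pi$ of intensity $\lambda$, and the connection radius is 1. The hypotheses give $\lambda\ge(\log N)^5$ and $b=o(N^{1/3})$.

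Put $\mathbf 1=(1,1)$. Define
$$\mathcal D(s)=[0,s]^2\ \text{ in case (i)},\qquad \mathcal D(s)=\{z\ge0:\theta z_1+(1-\theta)z_2\le s\}\ \text{ in case (ii)}.$$
Put $s_*=2N/b$, and choose a square $W=[0,Cs_*]^2$ containing $\mathcal D(s_*)$.

Along any graph path $0=p_0,p_1,\dots$, the *deficits* $\zeta_j=j\mathbf 1-p_j$ are nondecreasing. This suggests the following definition. Start with $U_0=W$. Let $F_j$ be the set of minimal points of $(j\mathbf 1-\Pi)\cap U_{j-1}$, and put
$$U_j=\{z\in W: z\ge z'\text{ for some }z'\in F_j\}.$$

Consider any sequence of finite antichains $F_j\subset U_{j-1}$, with $U_j$ defined by this formula. Call it *regular* if it is eventually empty and
$$(U_{j-1}+\tfrac13\mathbf 1)\cap W\subset U_j\qquad\text{for all }j.$$
Put $R_j=(U_{j-1}\setminus U_j)\cup F_j$.

For a regular sequence, the sets $j\mathbf 1-R_j$ are pairwise disjoint. To see this, let $i<j$, let $z\in R_i\subset U_{i-1}$, and suppose that $z'=z+(j-i)\mathbf 1\in W$. Iterating regularity gives $z+\frac{j-i+1}3\mathbf 1\in U_j$. This point lies strictly below $z'$. Hence $z'\in U_j\setminus F_j$, so $z'\notin R_j$.

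Our construction produces a given sequence exactly when $\Pi\cap(j\mathbf 1-R_j)=j\mathbf 1-F_j$ for every $j$. By disjointness and the Mecke formula, its law on regular sequences has Lebesgue density
$$\prod_j\lambda^{\#F_j}e^{-\lambda|R_j|}=\lambda^{\sum_j\#F_j}\,e^{-\lambda|W|}.$$
This is also the density of the successive layers of minimal points (the Hammersley lines) of a single Poisson process $\Pi'$ of intensity $\lambda$ in $W$.

The layers of $\Pi'$ are regular if every open axis-parallel square of side $1/3$ in $W$ meets $\Pi'$. This fails with probability at most $CN^2e^{-c\lambda}\to0$. We may therefore couple $\Pi$ and $\Pi'$ so that, whp, every such square meets $\Pi'$ and the $F_j$ are the layers of $\Pi'$.

Let $L(s)$ be the largest size of a chain in $\Pi'\cap\mathcal D(s)$. It is the number of layers that meet $\mathcal D(s)$. Put $\iota=1$ in case (i) and $\iota=0$ in case (ii), and define
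$$K=\min\{k\in\mathbb N:\ k\ge N,\ L(k-N)\ge k-\iota\}.$$
Since $L(s_*-1)=(2+o(1))N$, we have $K\le N+s_*$ whp. Since all the squares are occupied, $L(s+1)\ge L(s)+1$ for $0\le s\le s_*-1$. Thus, for integers $k\in[N,N+s_*]$,
$$K\le k\iff L(k-N)\ge k-\iota .\tag{12}$$

### 6.3 The identity $H=K$

Suppose a shortest path to $\Gamma$ has $k\le N+s_*$ edges. Its deficits lie in $\mathcal D(k-N)$. By induction, $\zeta_j\in U_j$ for $j\le k-\iota$. Hence $L(k-N)\ge k-\iota$, which proves $H\ge K$.

For the converse, take a longest chain $\zeta_1\le\zeta_2\le\cdots$ in $\Pi'\cap\mathcal D(K-N)$. Then $\zeta_j\in F_j$, so $p_j=j\mathbf 1-\zeta_j$ belongs to $\Pi$. We must show that these points form a path in the graph.

Add the origin to the chain. In case (i), also add the corner $(K-N)\mathbf 1$. Rescale temporarily by $\sqrt\lambda$, so that $\Pi'$ has unit intensity and (11) applies.

A *run* is a set of consecutive points of the chain. By maximality, the rectangle $R$ spanned by a run of $m$ steps satisfies $\mathcal L(R)=m+O(1)$. If $m\ge m_0:=\lceil(\log N)^{9/4}\rceil$, then (11) gives $\sqrt{|R|}=(1+o(1))m/2$.

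The rectangle of the whole chain has aspect ratio 1 in case (i). In case (ii), its sides are $O(N)$ and its area is at least $cN^2$, so its aspect ratio is bounded above and below.

Let $I\subset I'$ be runs of $m$ and $m'$ steps, where $m_0\le m\le m'\le2m$. Apply an area-preserving diagonal map that turns the rectangle of $I'$ into a square, of side $t'$. Split $I'$ into $I$ and the two runs before and after it. Let their rectangles have sides $(x_i,y_i)$. By (11),
$$\sum_i(\sqrt{x_i}-\sqrt{y_i})^2=2t'-2\sum_i\sqrt{x_iy_i}\le C\sqrt m\,\log N .$$
Since $(\sqrt x-\sqrt y)^2\ge\frac14\sqrt{xy}\,\log^2(x/y)$, the logarithms of the aspect ratios of $I$ and $I'$ differ by at most $C(m^{-1/2}\log N)^{1/2}$.

Enlarge $I$ by repeated doubling until it becomes the whole chain. These errors form a geometric series with sum $o(1)$. Hence every run of $m\ge m_0$ steps has aspect ratio $1+o(1)$ times that of the whole chain, and has sides $O(m)$. A shorter run lies within one of $m_0$ steps, so its sides are $O(m_0)=o(\sqrt\lambda)$.

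Undo the temporary rescaling. Every increment of the chain is then $o(1)$, so $0,p_1,p_2,\dots$ is a path in the graph. In case (ii), $p_K$ lies in the target half-plane, and therefore $H\le K$.

In case (i), minimality of $K$ gives $\zeta_{K-1}\notin\mathcal D(K-1-N)$. So one coordinate of the nonnegative vector $z=(K-N)\mathbf 1-\zeta_{K-1}$ is less than 1. The run from $\zeta_{K-1}$ to the corner either has sides $o(1)$ or has aspect ratio $1+o(1)$. In both cases $z\in[0,2]^2$. Hence
$$N\mathbf 1-p_{K-1}=\mathbf 1-z\in[-1,1]^2,$$
and again $H\le K$. Thus $H=K$ whp.

### 6.4 Conclusion

By the limit theorems in Section 6.1 and a diagonal change of variables,
$$\frac{L(s)-bs}{(bs/2)^{1/3}}\Rightarrow\chi\qquad\text{as }bs\to\infty .$$
Fix $x\in\mathbb R$ and put
$$k=\Big\lfloor\frac N{1-1/b}-\frac{x(N/2)^{1/3}}b\Big\rfloor .$$
Since $b\to\infty$ and $b=o(N^{1/3})$, we have $b(k-N)\sim N$ and
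$$k-\iota-b(k-N)=(x+o(1))(N/2)^{1/3}.$$
By (12), $\mathbb P(H\le k)\to\mathbb P(\chi\ge x)$. This is Theorem 4. ∎
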